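\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\alg[1]{\mathbf{#1}}
\newcommand\var[1]{\mathcal{#1}}
\newcommand\Var[1]{\mathcal V(#1)}
\newcommand\set[1]{\{#1\}}
\newcommand\Pow{\mathcal P}
\newcommand\ZZ{\mathbb Z}
\newcommand\lsep{\,\mathord{;}\,}
\newcommand\lcol{\mathord{:}\,}

\begin{document}

\title[Tolerances as images of congruences: undecidability]
{It is undecidable whether the tolerances of a finitely generated variety are images of its congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A variety has TImC if each tolerance of each of its members is a homomorphic image of a congruence within the variety. Cz\'edli and Kiss described this property by an infinite sequence of Maltsev-like conditions. We prove that no algorithm decides whether a finite algebra generates a variety with TImC. The problem is $\Pi^0_1$-complete even for finite idempotent groupoids, and so is the problem whether the free algebra functor weakly preserves pullbacks. It follows that the number of Cz\'edli--Kiss conditions to be checked has no computable bound, and that no effective list of first-order sufficient conditions accounts for all finitely generated varieties with TImC.
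\end{abstract}

\maketitle

\section{Introduction}

A \emph{tolerance} of an algebra $\alg A$ is a reflexive and symmetric subuniverse of $\alg A^2$. Surjective homomorphisms carry congruences to tolerances, and it is natural to ask when every tolerance can be produced in this way without leaving a given variety. Following G.~Cz\'edli and E.\,W.~Kiss~\cite{CK}, we say that a variety $\var V$ has \emph{TImC} if, whenever $\tau$ is a tolerance of some $\alg A\in\var V$, we have $\tau=\varphi(\vartheta)$ for a congruence $\vartheta$ of some $\alg B\in\var V$ and a homomorphism $\varphi\colon\alg B\to\alg A$.

Many sufficient conditions are known. G.~Cz\'edli and G.~Gr\"atzer~\cite{CG} established TImC for the variety of lattices, and I.~Chajda, G.~Cz\'edli, R.~Hala\v s and P.~Lipparini~\cite{CCHL} did so for varieties defined by linear identities. Further examples come from independent joins, see I.~Chajda, G.~Cz\'edli and R.~Hala\v s~\cite{CCH}. In \cite{CK}, TImC is shown to be the conjunction of certain conditions $M(1),M(2),\dots$ on terms, and these conditions are verified for semilattices and for all lattice varieties, unary varieties and congruence permutable varieties.

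The same property occurs in coalgebra, where it says that the free algebra functor weakly preserves pullbacks of surjections; see Lemma~\ref{lem:amalgam} below. This condition and the weak preservation of all pullbacks were studied by H.\,P.~Gumm and T.~Schr\"oder~\cite{GS}, M.\,M.~Clementino, D.~Hofmann and G.~Janelidze~\cite{CHJ}, H.\,P.~Gumm~\cite{Gumm}, and H.\,P.~Gumm and R.~Freese~\cite{GF}. The last of these papers suggests that a classification of the varieties concerned may be difficult.

The least one would ask of a classification is that it should tell whether a given finite algebra generates such a variety. Our aim is to show that this is impossible, for TImC and for the weak preservation of pullbacks alike. Thus these properties join finite residual bound and finite axiomatizability, shown to be undecidable by R.~McKenzie~\cite{McK1,McK2}, and finite relatedness, shown to be undecidable by M.~Moore~\cite{Moore}. Our result holds for algebras with a single idempotent binary operation. By contrast, R.~Freese and M.~Valeriote~\cite{FV} proved that congruence permutability, distributivity and modularity of the variety generated by a finite idempotent algebra can be tested in polynomial time.

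The proof is a reduction from a tiling problem. The closest earlier use of tilings known to us is that of A.~Larrauri~\cite{Larrauri}, which concerns minions of polymorphisms. Here the coordinates of the tiles are the $2$-adic valuations of the sizes of sets of variables. Forcing a $2$-adic hierarchy by local rules is familiar from R.\,M.~Robinson~\cite{Robinson}. Our rules, however, are imposed on a Boolean algebra of sets, and they know only the parities of the sizes.

\section{Deciding TImC}

We use the list notation of \cite{CK}: the sequence $x_0,y_0,\dots,x_{n-1},y_{n-1}$ is written as $x_i,y_i\lcol i<n$. A variety satisfies $M(n)$ if, for all $2n$-ary terms $f$ and $g$ for which it satisfies $f(x_i,x_i\lcol i<n)\approx g(x_i,x_i\lcol i<n)$, there is a $4n$-ary term $h$ for which it satisfies
\begin{equation}\label{eq:Mn}
\begin{aligned}
f(x_i,y_i\lcol i<n)&\approx h(x_i,y_i\lcol i<n\lsep x_i,y_i\lcol i<n),\\
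g(x_i,y_i\lcol i<n)&\approx h(y_i,x_i\lcol i<n\lsep x_i,y_i\lcol i<n).
\end{aligned}
\end{equation}
By \cite[Theorem 2.1]{CK},
\begin{equation}\label{eq:CK}
\text{a variety has TImC if and only if it satisfies $M(n)$ for every $n\ge1$.}
\end{equation}

If $f$ is a term over a set $X$ of variables and $p\colon X\to Z$ is a map, then $pf$ denotes the term obtained by renaming each $x$ to $p(x)$. For maps $p\colon X\to Z$ and $q\colon Y\to Z$, let
\[
P=\set{(x,y)\in X\times Y: p(x)=q(y)},
\]
with projections $\pi_1\colon P\to X$ and $\pi_2\colon P\to Y$. Relative to a variety $\var V$, we say that terms $f$ over $X$ and $g$ over $Y$ \emph{match} if $pf\approx qg$ holds. An \emph{amalgam} of $f$ and $g$ is a term $h$ over $P$ such that $\pi_1h\approx f$ and $\pi_2h\approx g$ hold; it is called an ancestor term in~\cite{GF}. The free algebra functor of $\var V$ \emph{weakly preserves pullbacks} if, for all $p$ and $q$, any two matching terms have an amalgam.

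The variety generated by $\alg A$ is denoted by $\Var{\alg A}$. A \emph{groupoid} is an algebra with one binary operation. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an algorithm that assigns to each Turing machine $\mathcal M$ a finite idempotent groupoid $\alg G$ such that the following conditions are equivalent.
\begin{enumeratei}
\item $\Var{\alg G}$ has TImC.
\item The free algebra functor of $\Var{\alg G}$ weakly preserves pullbacks.
\item $\mathcal M$ does not halt on the empty tape.
\end{enumeratei}
Each of \textup{(i)} and \textup{(ii)} is a $\Pi^0_1$-complete, and hence undecidable, property of finite idempotent groupoids.
\end{theorem}

The machine will first be encoded in an algebra with many operations. The next theorem then supplies the groupoid.

\begin{theorem}\label{thm:groupoid}
Let $\alg A$ be a nontrivial finite algebra with finitely many basic operations, all of them unary or binary. From $\alg A$ one can compute a finite idempotent groupoid $\alg G(\alg A)$ such that the following conditions are equivalent.
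\begin{enumeratei}
\item $\Var{\alg A}$ has TImC.
\item $\Var{\alg G(\alg A)}$ has TImC.
\item The free algebra functor of $\Var{\alg G(\alg A)}$ weakly preserves pullbacks.
\end{enumeratei}
\end{theorem}

\section{Proving the theorems}

Unless otherwise stated, sets of variables are finite and nonempty from now on, and the maps $p$ and $q$ are \emph{surjective}. When working in $\Var{\alg A}$, we often identify a term with the operation it induces on $\alg A$. The value of $[\Phi]$ is $1$ if the statement $\Phi$ is true, and $0$ otherwise. We begin by restating \eqref{eq:CK}.

\begin{lemma}\label{lem:amalgam}
A variety has TImC if and only if, for all surjections $p\colon X\to Z$ and $q\colon Y\to Z$ between finite nonempty sets, any two matching terms have an amalgam.
\end{lemma}

\begin{proof}
Assume that amalgams exist, and let $f$ and $g$ be as in $M(n)$. They match for $X=Y=\set{x_i,y_i:i<n}$ and the map $p=q$ that identifies $y_i$ with $x_i$ for all $i$. List the variables of their amalgam in the order
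\[
(x_i,y_i),(y_i,x_i)\lcol i<n\lsep (x_i,x_i),(y_i,y_i)\lcol i<n.
\]
Then \eqref{eq:Mn} holds, and \eqref{eq:CK} gives TImC.

Conversely, assume TImC, and let $f$ and $g$ match. We use induction on $r+s$, where $r$ and $s$ are the largest sizes of the fibres of $p$ and $q$, respectively.

Suppose first that $r,s\le2$. Write $Z=\set{0,\dots,n-1}$, $p^{-1}(i)=\set{x_i,x_i'}$ and $q^{-1}(i)=\set{y_i,y_i'}$, where $x_i=x_i'$ and $y_i=y_i'$ are allowed. After adding fictitious arguments, we can regard $f$ and $g$ as $2n$-ary terms, and $M(n)$ yields a term $h$ satisfying \eqref{eq:Mn}. Then
\[
h\bigl((x_i,y_i'),(x_i',y_i)\lcol i<n\lsep (x_i,y_i),(x_i',y_i')\lcol i<n\bigr)
\]
is an amalgam.

Otherwise, by symmetry, let $r>2$. Write $p=p''p'$ with surjections $p'\colon X\to X'$ and $p''\colon X'\to Z$ whose fibres have at most $2$ and at most $r-1$ elements, respectively. By induction, $p'f$ and $g$ have an amalgam $h'$ over $P'=\set{(x',y):p''(x')=q(y)}$. The projection $P'\to X'$ is surjective, and its fibres have at most $s$ elements. The terms $f$ and $h'$ match with respect to $p'$ and this projection, so they too have an amalgam. Its variables are the pairs $(x,(p'(x),y))$ with $(x,y)\in P$. Renaming these to $(x,y)$, we obtain an amalgam of $f$ and $g$.
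\end{proof}

Our source of amalgams is the usual argument for congruence permutable varieties; compare \cite[Section 5]{CK} and \cite[Theorem 8]{Gumm}. Choose right inverses $\sigma\colon Z\to X$ of $p$ and $\rho\colon Z\to Y$ of $q$, and define maps into $P$ by
\[
\alpha(x)=(x,\rho p(x)),\qquad \beta(y)=(\sigma q(y),y),\qquad \gamma(z)=(\sigma(z),\rho(z)).
\]
For any addition on the values of $f$ and $g$, the function $h=\alpha f+\gamma pf+\beta g$ satisfies
\begin{equation}\label{eq:sum}
\pi_1h=f+\sigma pf+\sigma qg,\qquad \pi_2h=\rho pf+\rho pf+g.
\end{equation}
If $pf=qg$ and the addition is that of a vector space over $\ZZ_2$, then these two sums equal $f$ and $g$.

Next, we turn to tilings. A \emph{tiling system} $\mathcal D=(D,d_0,H,V)$ consists of a finite set $D$, an element $d_0\in D$, and relations $H,V\subseteq D^2$. A \emph{tiling} is a map $\theta\colon\set{0,1,\dots}^2\to D$ such that $\theta(0,0)=d_0$ and, for all $i$ and $j$,
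\[
(\theta(i,j),\theta(i+1,j))\in H,\qquad (\theta(i,j),\theta(i,j+1))\in V.
\]
We need the classical result of H.~Wang~\cite{Wang}, see also \cite{BGG}: from a Turing machine one can compute a tiling system that has a tiling if and only if the machine does not halt on the empty tape.

Fix a tiling system $\mathcal D$. Adding elements that occur in no pair of $H\cup V$ does not affect the tilings, so we can assume that $D=\ZZ_2^m$ for some $m\geq1$.

A \emph{frame} on a finite nonempty set $X$ is a quadruple $r=(S,\sim,\to,\kappa)$, where $S=S(r)$ is a subset of $X$, $\sim$ and $\to$ are arbitrary binary relations on the power set $\Pow(X)$, and $\kappa\colon\Pow(X)^2\to D$ is an arbitrary map. A set $A\subseteq X$ is \emph{odd} if $|A\cap S|$ is odd. The frame is \emph{legal} if the following hold for all $A,A',B,B',C\subseteq X$.
\begin{enumerate}
\item[(L1)] If $A$ and $B$ are odd, then $A\sim B$ and $\kappa(A,B)=d_0$.
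\item[(L2)] If $A\sim B$, $A\to A'$ and $B\to B'$, then $A'\sim B'$.
\item[(L3)] If $A$, $B$, $C$ are pairwise disjoint, $A\sim B$ and $A\sim C$, then at least one of $A\to A\cup B$, $A\to A\cup C$ and $A\to B\cup C$ holds.
\item[(L4)] If $A\to A'$, then $(\kappa(A,B),\kappa(A',B))\in H$ and $(\kappa(B,A),\kappa(B,A'))\in V$.
\end{enumerate}

\begin{lemma}\label{lem:frames}\
\begin{enumeratei}
\item If $\mathcal D$ has a tiling, then for every $X$ and every $S\subseteq X$ there is a legal frame $r$ on $X$ with $S(r)=S$.
\item If $\mathcal D$ has no tiling, then there is a set $X$ of odd size that carries no legal frame $r$ with $S(r)=X$.
\item In either case, a one-element set $X$ carries a legal frame $r$ with $S(r)=X$.
\end{enumeratei}
\end{lemma}

\begin{proof}
(i) Let $\theta$ be a tiling. If $A$ meets $S$, let $\nu(A)$ be the exponent of $2$ in $|A\cap S|$; otherwise let $\nu(A)=0$. Put $A\sim B$ if both sets meet $S$ and $\nu(A)=\nu(B)$. Put $A\to B$ if both sets meet $S$ and $\nu(B)=\nu(A)+1$. Let $\kappa(A,B)=\theta(\nu(A),\nu(B))$. Then (L1), (L2) and (L4) are immediate. In (L3), the sets meet $S$ in $2^ja$, $2^jb$ and $2^jc$ elements, where $j=\nu(A)$ and $a,b,c$ are odd. Two of $a,b,c$ are congruent modulo $4$, and their sum is congruent to $2$ modulo $4$. Hence $\nu$ takes the value $j+1$ at the union of the corresponding two sets.

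(ii) Suppose that, for every $n$, there is a legal frame with $S=X$ and $|X|=3^n$. In such a frame, say that $A$ \emph{has height} $j$ if there is a chain $A_0\to A_1\to\dots\to A_j=A$ with $A_0$ odd. A set may have several heights. By (L1) and (L2), any two sets of height $j$ are related by $\sim$.

We claim that, for $j\le n$, there are $3^{n-j}$ pairwise disjoint nonempty sets of height $j$. For $j=0$, take the singletons. Given such a family for $j<n$, split it into triples. By (L3), in each triple the union of some two members has height $j+1$. This proves the claim.

In particular, there is a chain $A_0\to\dots\to A_n$ with $A_0$ odd. By (L1) and (L4), the map $(i,j)\mapsto\kappa(A_i,A_j)$ satisfies the tiling conditions on $\set{0,\dots,n}^2$. Since $n$ is arbitrary, K\H onig's lemma yields a tiling, a contradiction.

(iii) Let $\sim$ consist of the pair $(X,X)$, let $\to$ be empty, and let $\kappa$ be constantly $d_0$. Then (L1) holds, and the premises of (L2)--(L4) are never satisfied.
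\end{proof}

For any map $a\colon X\to Y$ and any $S\subseteq X$, let
\[
a_*S=\set{y\in Y: |a^{-1}(y)\cap S|\text{ is odd}}.
\]
If $r$ is a frame on $X$, then $a_*r$ denotes the frame on $Y$ whose first component is $a_*S(r)$ and whose other three components take the same values at $(U,U')$ as those of $r$ take at $(a^{-1}U,a^{-1}U')$. Clearly, $(ba)_*=b_*a_*$. Fix a set $Q$ of $16$ elements.

\begin{lemma}\label{lem:local}
Let $r$ be a frame on $X$. If $r$ is legal, then so is $a_*r$ for every map $a\colon X\to Y$. Conversely, if $a_*r$ is legal for every $a\colon X\to Q$, then $r$ is legal.
\end{lemma}

\begin{proof}
A set $U$ is odd in $a_*r$ exactly if $a^{-1}U$ is odd in $r$, and preimages preserve unions and disjointness. This gives the first statement. Each instance of (L1)--(L4) in $r$ is determined by at most four subsets of $X$. Their characteristic functions give a map $a\colon X\to Q$ such that $A=a^{-1}(a(A))$ for each of these subsets $A$. Disjoint ones among them have disjoint images. Hence the instance follows from the corresponding instance in $a_*r$.
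\end{proof}

Since $D=\ZZ_2^m$, the last three components of a frame amount to $m+2$ bits for each pair of subsets. So the set of all frames on $X$, legal or not, is
\[
R(X)=\Pow(X)\times\ZZ_2^{\,J(X)},\qquad\text{where } J(X)=\Pow(X)^2\times\set{1,\dots,m+2}.
\]
We regard $R(X)$ as a direct product of two rings. The first is $\Pow(X)$ with symmetric difference and \emph{zero} multiplication, and the second is the Boolean ring $\ZZ_2^{\,J(X)}$. Every map $a_*\colon R(X)\to R(Y)$ is a ring homomorphism.

Let $R_1$ be the ring of frames on a fixed one-element set $\set\bullet$, and identify $x\in X$ with the map $\bullet\mapsto x$. Then
\begin{equation}\label{eq:gen}
\text{the ring $R(X)$ is generated by $\set{x_*c: x\in X,\ c\in R_1}$.}
\end{equation}
Indeed, $c=(\set\bullet,0)$ gives $x_*c=(\set x,0)$. Next, let $(A,B,i)\in J(X)$, and let $c_x\in R_1$ have empty first component and a single nonzero bit, at $(x^{-1}A,x^{-1}B,i)$. Then $\prod_{x\in X}x_*c_x$ has empty first component and a single nonzero bit, at $(A,B,i)$. These elements span $R(X)$ additively.

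We can now define an algebra with three sorts $Q$, $N$ and $T$, where
\[
N=R(Q)\times\ZZ_2\times\set{0,1}
\]
and $T$ is the disjoint union of
\[
T_0=\Pow(Q)\times\ZZ_2\qquad\text{and}\qquad T_1=\set{1,2}\times R(Q)\times\ZZ_2.
\]
For $(r,e,\lambda)\in N$, we call $(r,e)$ the \emph{ring part} and $\lambda$ the \emph{flag}. The operations are as follows.
\begin{enumerate}[\upshape (a)]
\item Two binary operations $+$ and $\cdot$ on $N$. They act on ring parts as in the ring $R(Q)\times\ZZ_2$, and both take the maximum of the flags.
\item For $c\in R_1$ and $u\in Q$, operations $\varepsilon_c,\delta_u\colon Q\to N$ given by
\[
\varepsilon_c(v)=(v_*c,0,0),\qquad \delta_u(v)=(0,[v=u],0).
\]
\item Two operations $\iota_1,\iota_2\colon N\to T$ given by
\begin{align*}
\iota_1(r,e,0)&=(S(r),1), & \iota_1(r,e,1)&=(1,r,e),\\
\iota_2(r,e,0)&=(S(r),\,e\cdot[r\text{ is legal}]), & \iota_2(r,e,1)&=(2,r,e).
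\end{align*}
\end{enumerate}
Thus $\iota_2$ tests a frame and forgets most of it when the flag is $0$, but it forgets nothing when the flag is $1$.

We pass to an ordinary algebra $\alg A_{\mathcal D}$ in the standard way. Its universe is $Q\times N\times T$, and we write $x=(x^Q,x^N,x^T)$. For each of the three sorts, there is a binary operation that replaces that coordinate of the first argument by that of the second. For each operation in (a)--(c), there is an operation of the same arity that performs it on the appropriate coordinates and copies the other two coordinates of the result from the first argument. For example, $\iota_1$ gives $x\mapsto(x^Q,x^N,\iota_1(x^N))$.

By a \emph{sorted term} over $X$ we mean a term of the three-sorted algebra in the variables $x^Q,x^N,x^T$, $x\in X$. By induction, each coordinate of a term operation of $\alg A_{\mathcal D}$ is induced by a sorted term, and each sorted term induces a coordinate of some term operation. The replacement operations combine coordinates freely. Hence
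\begin{equation}\label{eq:triples}
\parbox{0.82\textwidth}{the term operations of $\alg A_{\mathcal D}$ over $X$ are exactly the triples of maps induced by sorted terms over $X$ of sorts $Q$, $N$ and $T$.}
\end{equation}
Renaming, matching and amalgams therefore make sense for sorted terms, and they can be treated in each sort separately.

For a sorted term $f$, let $K(f)$ be the set of those $x$ for which $x^N$ occurs in $f$. We call $f$ \emph{pure} if all of its variables are of sort $Q$. A pure term over $X$ induces a map on $Q^X$.

\begin{lemma}\label{lem:pure}
The pure terms of sort $N$ over $X$ induce exactly the maps
\[
a\mapsto(a_*r,\,e(a),\,0)\qquad(a\in Q^X),
\]
where $r\in R(X)$ and $e\colon Q^X\to\ZZ_2$ are arbitrary.
\end{lemma}

\begin{proof}
These maps are added and multiplied by adding and multiplying the pairs $(r,e)$, because each $a_*$ is a ring homomorphism. The term $\varepsilon_c(x^Q)$ corresponds to $(x_*c,0)$, and $\delta_u(x^Q)$ corresponds to $(0,\,a\mapsto[a(x)=u])$. By \eqref{eq:gen}, the pairs of the first kind generate all pairs $(r,0)$. Products of pairs of the second kind give the characteristic functions of the points of $Q^X$, so these pairs generate all $(0,e)$.
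\end{proof}

The purpose of the flag is to confine any failure of amalgamation to pure terms. We regard $T_0$ as a vector space over $\ZZ_2$, although its addition is not an operation of our algebra.

\begin{lemma}\label{lem:sorted}\
\begin{enumeratei}
\item Two matching sorted terms have an amalgam, except possibly when both are pure terms of sort $T$. In that case, every amalgam is pure.
\item Assume that, for every $X$, the maps $Q^X\to T_0$ induced by pure terms are closed under pointwise addition. Then any two matching sorted terms have an amalgam, and $\Var{\alg A_{\mathcal D}}$ has TImC.
\end{enumeratei}
\end{lemma}

\begin{proof}
(i) Let $f$ and $g$ match. If their sort is $Q$, then they are variables $x^Q$ and $y^Q$ with $p(x)=q(y)$, and $(x,y)^Q$ is an amalgam.

Let their sort be $N$. The ring part of the value of a term $s$ of this sort does not depend on the flags of the variables. Its flag is the maximum of the flags of the $x^N$ with $x\in K(s)$, and it is $0$ if $K(s)=\varnothing$. Hence two such terms induce the same map if and only if they have the same ring part and the same set $K$. In particular, $pK(f)=qK(g)$. So we can choose the right inverses $\sigma$ and $\rho$ to map this common set into $K(f)$ and $K(g)$, respectively. Let $h$ be the term $\alpha f+\gamma pf+\beta g$. By \eqref{eq:sum}, $\pi_1h$ and $\pi_2h$ have the same ring parts as $f$ and $g$. Moreover,
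\begin{align*}
K(\pi_1h)&=K(f)\cup\sigma pK(f)\cup\sigma qK(g)=K(f),\\
K(\pi_2h)&=\rho pK(f)\cup K(g)=K(g).
\end{align*}
Thus $h$ is an amalgam.

Since no operation has an argument of sort $T$, the terms of sort $T$ are of three kinds: variables, terms $\iota_i(s)$ with $K(s)\ne\varnothing$, and pure terms $\iota_i(s)$. Renaming preserves the kind. The induced map determines the kind as well. Indeed, if all variables of sort $N$ have flag $1$, then a term of the first kind still takes all values in $T$, one of the second kind takes values only in $T_1$, and one of the third kind only in $T_0$. Therefore $f$, $g$ and any amalgam of them are of the same kind.

Variables are amalgamated as before. Let $f=\iota_i(s)$ and $g=\iota_j(s')$ be of the second kind. Setting all flags to $1$, we see that $i=j$ and that $ps$ and $qs'$ have the same ring part. They also have the same flag under every assignment, because this flag is $1$ exactly when the common value of $pf$ and $qg$ lies in $T_1$. Hence $s$ and $s'$ match. If $h$ is an amalgam of them, then $\iota_i(h)$ is an amalgam of $f$ and $g$.

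(ii) If $f$ and $g$ are matching pure terms of sort $T$, then the map $\alpha f+\gamma pf+\beta g$ is induced by a pure term over $P$. By \eqref{eq:sum}, this term is an amalgam. Now \eqref{eq:triples} and Lemma~\ref{lem:amalgam} give TImC.
\end{proof}

\begin{lemma}\label{lem:reduction}
The variety $\Var{\alg A_{\mathcal D}}$ has TImC if and only if $\mathcal D$ has a tiling.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pure}, every pure term of sort $T$ over $X$ induces a map
\begin{equation}\label{eq:Se}
a\mapsto(a_*S,\,e(a)),\qquad\text{where } S\subseteq X\text{ and } e\colon Q^X\to\ZZ_2.
\end{equation}
Conversely, by Lemmas~\ref{lem:local} and~\ref{lem:pure}, the map \eqref{eq:Se} is induced by a pure term $\iota_1(s)$ if $e$ is constantly $1$, and by a pure term $\iota_2(s)$ if $S=S(r)$ for some legal frame $r$ on $X$.

If $\mathcal D$ has a tiling, then Lemma~\ref{lem:frames}(i) shows that all the maps \eqref{eq:Se} are induced by pure terms. They are closed under addition, so Lemma~\ref{lem:sorted}(ii) applies.

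Assume that $\mathcal D$ has no tiling. Take $X$ as in Lemma~\ref{lem:frames}(ii), let $Y=\set{y,y'}$, and let $Z$ be a singleton. Define
\[
f(a)=(a_*X,\,1)\quad(a\in Q^X),\qquad
g(b)=\bigl(b_*\set y,\,[b(y)=b(y')]\bigr)\quad(b\in Q^Y).
\]
By Lemmas~\ref{lem:frames}(iii) and~\ref{lem:local}, there is a legal frame on $Y$ with first component $\set y$. Hence both maps are induced by pure terms. They match: since $|X|$ is odd, both $pf$ and $qg$ are the map $v\mapsto(\set v,1)$.

Suppose that they have an amalgam. By Lemma~\ref{lem:sorted}(i), it is $\iota_i(s)$ for a pure term $s$. Since the second coordinate of $g$ is not constantly $1$, we have $i=2$. By Lemma~\ref{lem:pure}, $\pi_1s$ induces a map $a\mapsto(a_*r,e(a),0)$ with $r\in R(X)$. The equation $\iota_2(\pi_1s)=f$ implies that, for every $a\in Q^X$,
\[
a_*S(r)=a_*X\qquad\text{and}\qquad a_*r\text{ is legal}.
\]
Applying the first statement to maps $a$ having a given singleton as a fibre, we obtain $S(r)=X$. By the second statement and Lemma~\ref{lem:local}, $r$ is legal. This contradicts the choice of $X$.

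So, for any $x\in X$, the triples $(x^Q,x^N,f)$ and $(y^Q,y^N,g)$ are matching term operations of $\alg A_{\mathcal D}$ without an amalgam, and TImC fails by Lemma~\ref{lem:amalgam}.
\end{proof}

We now construct the groupoid. Let $\alg A$ be as in Theorem~\ref{thm:groupoid}, and regard its unary operations as binary ones. For a suitable $k\ge3$, form a list $(o_d:d\in\ZZ_k)$ in which $o_0$ and $o_1$ are the first binary projection, $o_2$ is the second, and the remaining entries are the basic operations of $\alg A$. For $i,j\in\ZZ_k$, let $i\circ j=i+[i\ne j]$. Define a groupoid $\alg W$ on $A\times\ZZ_k$ by
\[
(a,i)*(b,j)=\bigl(o_{j-i}(a,b),\,i\circ j\bigr).
\]
It is idempotent. Let $\alg G(\alg A)$ be obtained from $\alg W$ by adjoining a new absorbing element; this groupoid is idempotent, too.

We write the elements of $W^X$ as pairs $(a,w)\in A^X\times\ZZ_k^X$, and $w+1$ means adding $1$ in each coordinate. A map $f\colon W^X\to W$ is \emph{admissible} if it is of the form
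\[
f(a,w)=\bigl(f_w(a),\,\bar f(w)\bigr),
\]
where
\begin{enumerate}
\item[(W1)] each $f_w$ is a term operation of $\alg A$ over $X$;
\item[(W2)] $f_{w+1}=f_w$ and $\bar f(w+1)=\bar f(w)+1$ for all $w$;
\item[(W3)] $f_0$ is a projection and $\bar f(0)=0$.
\end{enumerate}

\begin{lemma}\label{lem:clone}
The term operations of $\alg W$ are exactly the admissible maps.
\end{lemma}

\begin{proof}
By induction, every term $s$ induces an admissible map, and $s_0$ is the projection onto the leftmost variable of $s$. Conversely, let $f$ be admissible, and let $f_0$ be the projection onto $x_0$. Put
\[
\Omega=\set{w\in\ZZ_k^X: w(x_0)=0,\ w\ne0}.
\]
By (W2) and (W3), it suffices to find a term $s$ with leftmost variable $x_0$ such that $s_w=f_w$ and $\bar s(w)=\bar f(w)$ for $w\in\Omega$. We can assume that $\Omega\ne\varnothing$, for otherwise $s=x_0$ will do.

Let $B$ consist of the restrictions to $\Omega$ of the functions $\bar s$, where $s$ is a term over $X$. It is the subgroupoid of $(\ZZ_k;\circ)^\Omega$ generated by the coordinate functions $w\mapsto w(x)$, one of which is $0$. We first show that
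\begin{equation}\label{eq:Ball}
B=\ZZ_k^\Omega.
\end{equation}
Passing from $(u,v)$ to $(u\circ v,v\circ u)$ adds the function $[u\ne v]$ to both entries. By iteration,
\begin{equation}\label{eq:step}
u+c[u\ne v]\in B\qquad\text{for all } u,v\in B\text{ and }c\in\ZZ_k.
\end{equation}
Let $\mathcal E$ be the family of sets $E\subseteq\Omega$ whose characteristic function $\chi_E$ is in $B$. By \eqref{eq:step} with $u=0$, the support of each member of $B$ is in $\mathcal E$, and $c\chi_E\in B$ for $E\in\mathcal E$. The support of $\chi_E\circ(2\chi_{E'})$ is $E\cup E'$, so $\mathcal E$ is closed under unions. The supports of the coordinate functions cover $\Omega$, whence $B$ contains the constants.

For $u\in B$ and $c\neq0$, the set $u^{-1}(c)$ is the support of $c-c[c\ne u]$, so it belongs to $\mathcal E$. Taking $u=1\circ\chi_E$ and $c=2$, we see that $\mathcal E$ is closed under complements. Taking coordinate functions for $u$, we see that $\mathcal E$ separates points. Hence $\mathcal E=\Pow(\Omega)$. For $c\ne0$, the function $c+(c'-c)[c\ne c\chi_E]$ equals $c$ on $E$ and $c'$ elsewhere. So $B$ contains every function with at most two values.

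Now let $u\in B$ and $w\in\Omega$. There is a function $v$ with values in $\set{u(w),u(w)+1}$ that agrees with $u$ at $w$ only. Thus $B$ contains $u'=u-[u\ne v]=u-1+\chi_{\set w}$. There is also a function $v'$ with values in $\set{0,1}$ that agrees with $u'$ nowhere. Thus $B$ contains $u'\circ v'=u+\chi_{\set w}$. This proves \eqref{eq:Ball}.

Let $s$ be a term and let $E\subseteq\Omega$. By \eqref{eq:Ball}, some term $t$ has $\bar t=\bar s+\chi_E$ on $\Omega$. Since $o_0$ and $o_1$ are the first projection, $(s*t)_w=s_w$ for $w\in\Omega$, while $\overline{s*t}=\bar s+\chi_E$ on $\Omega$. Repeating this, we conclude that
\begin{equation}\label{eq:adjust}
\parbox{0.82\textwidth}{we can change $\bar s$ on $\Omega$ at will, keeping the leftmost variable of $s$ and the operations $s_w$, $w\in\Omega$.}
\end{equation}

Let $C$ be the set of families $(s_w:w\in\Omega)$ that come from terms. Given terms $s,t$ and a function $d\colon\Omega\to\ZZ_k$, arrange by \eqref{eq:adjust} that $\bar s=0$ and $\bar t=d$ on $\Omega$. Then $s*t$ shows that $\bigl(o_{d(w)}(s_w,t_w):w\in\Omega\bigr)\in C$. Starting from variables and using constant functions $d$, we find that $C$ contains every constant family of term operations of $\alg A$. Functions $d$ with values in $\set{0,2}$ patch two members of $C$ together along any subset of $\Omega$. So $C$ contains all families of term operations.

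Take a term $s$ with $s_w=f_w$ and $\bar s(w)=2$ for $w\in\Omega$. Then $x_0*s$ has leftmost variable $x_0$, and $(x_0*s)_w=f_w$ for $w\in\Omega$. One more application of \eqref{eq:adjust} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groupoid}]
We use Lemmas~\ref{lem:amalgam} and~\ref{lem:clone} throughout. If $f$ is admissible over $X$ and $p\colon X\to Z$, then
\begin{equation}\label{eq:rename}
(pf)_w=p(f_{wp})\quad\text{and}\quad\overline{pf}(w)=\bar f(wp)\qquad(w\in\ZZ_k^Z),
\end{equation}
where $wp$ is the composite map $X\to\ZZ_k$. We first prove that $\Var{\alg A}$ has TImC if and only if $\Var{\alg W}$ does.

Assume that $\Var{\alg A}$ has TImC, and let $f$ and $g$ be matching admissible maps. For $w\in\ZZ_k^P$, we define $h_w$ and $\bar h(w)$ according to four cases. Note that $\pi_1$ and $\pi_2$ are surjective, so the factorizations below are unique.
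\begin{enumerate}[\upshape (1)]
\item If $w=w'\pi_1=w''\pi_2$, then $w'(x)=w''(y)$ whenever $p(x)=q(y)$. Hence $w'=up$ and $w''=uq$ for some $u\in\ZZ_k^Z$. By \eqref{eq:rename}, $f_{w'}$ and $g_{w''}$ match in $\alg A$, and $\bar f(w')=\bar g(w'')$. Let $h_w$ be an amalgam of $f_{w'}$ and $g_{w''}$, and let $\bar h(w)=\bar f(w')$. For $w=0$, the two operations are projections onto some $x$ and $y$. As $\alg A$ is nontrivial, $(x,y)\in P$, and we choose the projection onto $(x,y)$.
\item If $w=w'\pi_1$ but $w$ does not factor through $\pi_2$, let $h_w=\alpha f_{w'}$ and $\bar h(w)=\bar f(w')$, where $\alpha$ is a right inverse of $\pi_1$.
\item If $w=w''\pi_2$ but $w$ does not factor through $\pi_1$, let $h_w=\beta g_{w''}$ and $\bar h(w)=\bar g(w'')$, where $\beta$ is a right inverse of $\pi_2$.
\item Otherwise, choose the term operation $h_w$ and the value $\bar h(w)$ arbitrarily.
\end{enumerate}
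Every orbit of $w\mapsto w+1$ has $k$ elements and falls under a single case. We make these choices for one element of each orbit, including $w=0$, and extend them by (W2). Since $f$ and $g$ satisfy (W2), the requirements in (1)--(3) then hold for all $w$. The resulting map $h$ is admissible, and it is an amalgam by \eqref{eq:rename}.

Conversely, assume that $\Var{\alg W}$ has TImC, and let $f$ and $g$ match in $\alg A$. Add a new variable $\diamond$ to $X$, $Y$ and $Z$, with $p(\diamond)=q(\diamond)=\diamond$. This adds only $(\diamond,\diamond)$ to $P$. Define an admissible map $F$ over $X\cup\set\diamond$ as follows: $\bar F(w)=w(\diamond)$, the operation $F_w$ is the projection onto $\diamond$ if $w$ is constant, and $F_w=f$ otherwise. Define $F'$ from $g$ in the same way. By \eqref{eq:rename} and the surjectivity of $p$ and $q$, the maps $F$ and $F'$ match, so they have an amalgam $h$. If $w$ is the characteristic function of $\set{(\diamond,\diamond)}$, then $\pi_1(h_w)=f$ and $\pi_2(h_w)=g$. As $f$ and $g$ do not depend on $\diamond$, renaming $(\diamond,\diamond)$ in $h_w$ to any element of the original $P$ gives an amalgam of $f$ and $g$.

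It remains to deal with the absorbing element. An identity holds in $\alg G(\alg A)$ if and only if it holds in $\alg W$ and the same variables occur on its two sides. Define terms by $t^{(0)}=x$, $u^{(0)}=y$, $t^{(j+1)}=t^{(j)}*u^{(j)}$ and $u^{(j+1)}=u^{(j)}*t^{(j)}$. As in \eqref{eq:step}, the second coordinate of $t^{(k)}$ is that of $x$. So $\alg W$ satisfies $x*t^{(k)}\approx x$, and $y$ occurs on the left. Consequently, we can make further variables occur in a term without changing the operation it induces on $\alg W$.

Assume (i), so that $\Var{\alg W}$ has TImC. Let $f$ and $g$ match in $\alg G(\alg A)$ with respect to arbitrary maps $p$ and $q$ between arbitrary sets. Let $X_0$ and $Y_0$ be the finite sets of variables occurring in $f$ and $g$. Then $p(X_0)=q(Y_0)$. Hence, in $\alg W$, the two terms have an amalgam $h$ over $P_0=P\cap(X_0\times Y_0)$, and we can assume that every element of $P_0$ occurs in $h$. The variables occurring in $\pi_1h$ and $\pi_2h$ are then exactly those of $X_0$ and $Y_0$. So $h$ is an amalgam in $\alg G(\alg A)$, and (iii) holds.

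By Lemma~\ref{lem:amalgam}, (iii) implies (ii). Finally, assume (ii), and let $f$ and $g$ match in $\alg W$ with respect to surjections. We can assume that every element of $X$ occurs in $f$ and every element of $Y$ occurs in $g$. Then the terms match in $\alg G(\alg A)$, and an amalgam there is also an amalgam in $\alg W$. Thus $\Var{\alg W}$ has TImC, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\mathcal M$, compute a tiling system $\mathcal D$ that has a tiling exactly if $\mathcal M$ does not halt. The algebra $\alg A_{\mathcal D}$ is finite and nontrivial, it has finitely many operations, all unary or binary, and their tables can be computed from $\mathcal D$. Let $\alg G=\alg G(\alg A_{\mathcal D})$. The three conditions are equivalent by Lemma~\ref{lem:reduction} and Theorem~\ref{thm:groupoid}, so (i) and (ii) are $\Pi^0_1$-hard.

The term operations of a given arity of a finite groupoid can be listed. Hence each $M(n)$ is decidable, and (i) is in $\Pi^0_1$ by \eqref{eq:CK}. Since terms are finite, a failure of (ii) is witnessed by maps between finite sets, and each pair of such maps can be checked in the same way. So (ii) is in $\Pi^0_1$ as well.
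\end{proof}

\section{Applications}

By \cite[Theorem 2.2]{CK}, the conditions $M(n)$ are strictly increasing in strength. The algebra used there to separate $M(n)$ from $M(n+1)$ has $2n+3$ elements. In fact, the first failure can occur later than any computable function of the size of the algebra.

\begin{corollary}
For every computable function $b$ from the positive integers to the positive integers, there is a finite idempotent groupoid $\alg G$ such that $\Var{\alg G}$ fails TImC although, with $n=b(|G|)$,
\begin{enumeratei}
\item $\Var{\alg G}$ satisfies $M(1),\dots,M(n^2)$, and
\item each tolerance of each algebra in $\Var{\alg G}$ with at most $n$ elements is a homomorphic image of a congruence of an algebra in $\Var{\alg G}$.
\end{enumeratei}
\end{corollary}

\begin{proof}
Condition (i) is decidable, so by Theorem~\ref{thm:main} it cannot always imply TImC. It suffices to show that (i) implies (ii), which we do as in the proof of \eqref{eq:CK} in \cite{CK}. Write the tolerance as $\tau=\set{(a_i,c_i):i<n^2}$, with repetitions if necessary. Let $\alg F$ be free on $\set{x_i,y_i:i<n^2}$, and let $\varphi$ be the homomorphism with $\varphi(x_i)=a_i$ and $\varphi(y_i)=c_i$. Let $\vartheta$ be the kernel of the endomorphism of $\alg F$ that sends both $x_i$ and $y_i$ to $x_i$. Clearly, $\tau\subseteq\varphi(\vartheta)$. If $(f,g)\in\vartheta$, then $M(n^2)$ gives a term $h$ as in \eqref{eq:Mn}. Since $h$ preserves the reflexive and symmetric relation $\tau$, we get $(\varphi(f),\varphi(g))\in\tau$.
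\end{proof}

It is also shown in \cite[Theorem 2.2]{CK} that TImC cannot be expressed by a single first-order sentence in the language of clones. This language has a sort for each arity, together with the compositions and the projections. A Maltsev condition, however, is usually an infinite disjunction of such sentences. The next corollary excludes every effective description of that shape.

\begin{corollary}
Let $\Sigma$ be a recursively enumerable set of first-order sentences in the language of clones. Assume that each member of $\Sigma$ implies TImC for varieties generated by finite idempotent groupoids. Then some finite idempotent groupoid generates a variety that has TImC but satisfies no member of $\Sigma$.
\end{corollary}

\begin{proof}
A sentence involves only finitely many arities, so its truth in the clone of a finite groupoid is decidable. If the statement failed, then the finite idempotent groupoids generating varieties with TImC could be enumerated. A $\Pi^0_1$-complete set is not recursively enumerable.
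\end{proof}

Independent joins of varieties preserve TImC by \cite{CCH}. For arbitrary joins, knowing that both varieties have TImC does not even make the question decidable.

\begin{corollary}
There is no algorithm that, given finite idempotent groupoids $\alg G_1$ and $\alg G_2$ such that both $\Var{\alg G_1}$ and $\Var{\alg G_2}$ have TImC, decides whether $\Var{\alg G_1}\vee\Var{\alg G_2}$ has TImC.
\end{corollary}

\begin{proof}
No operation of the three-sorted algebra has an argument of sort $T$, so every equivalence relation on $T$ yields a quotient of $\alg A_{\mathcal D}$. Let $\alg A_1$ and $\alg A_2$ be the quotients obtained by projecting $T_0=\Pow(Q)\times\ZZ_2$ onto its first and second factor, respectively, and leaving $T_1$ unchanged. Lemma~\ref{lem:sorted} holds for both, with the same proof.

In $\alg A_1$, the pure terms of sort $T$ induce exactly the maps $a\mapsto a_*S$ with $S\subseteq X$. In $\alg A_2$, they induce all maps $Q^X\to\ZZ_2$, because $X$ carries a legal frame by Lemmas~\ref{lem:frames}(iii) and~\ref{lem:local}. Both sets of maps are closed under addition. Hence $\Var{\alg A_1}$ and $\Var{\alg A_2}$ have TImC for every $\mathcal D$.

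Let $\alg G_i=\alg G(\alg A_i)$, formed with the same list of operation symbols as $\alg G(\alg A_{\mathcal D})$. By Theorem~\ref{thm:groupoid}, each $\Var{\alg G_i}$ has TImC. The two quotient maps separate the points of $\alg A_{\mathcal D}$, and they make $\alg G(\alg A_{\mathcal D})$ a subdirect product of $\alg G_1$ and $\alg G_2$. So the join is $\Var{\alg G(\alg A_{\mathcal D})}$, which has TImC exactly if $\mathcal D$ has a tiling.
\end{proof}

\section{Maltsev conditions and decidability}

A Maltsev condition can make TImC decidable. For example, a congruence $n$-permutable variety has TImC exactly if it has a Maltsev term, by \cite[Theorem 5.3]{CK}, and this can be checked in a finite generating algebra of finite type. Our groupoids lie at the other extreme. In $\alg G(\alg A)$, the subgroupoid $A\times\set0$ satisfies $x*y\approx x$, so $\Var{\alg G(\alg A)}$ satisfies no nontrivial Maltsev condition.

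The proof of Lemma~\ref{lem:sorted} depends on the absence of operations on the sort $T$. We do not know whether TImC is decidable for finite algebras with a Taylor term, or even for those with a semilattice operation. Nor does our construction settle the problem for algebras on a fixed finite set, since the size of $\alg A_{\mathcal D}$ grows with $\mathcal D$.

\end{document}
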